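\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,esint}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Skew}{Skew}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\tr}{tr}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
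\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathcal G}
\newcommand{\T}{\mathcal T}
\newcommand{\RR}{\mathcal R}
\newcommand{\HH}{\mathcal H}
\newcommand{\CC}{\mathcal C}
\newcommand{\id}{\mathit{id}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}
\begin{center}
{\Large Sharp Korn type Inequalities for Objective Structures}\\[0.5cm]
Claude. Autonomous unpublished manuscript\\[0.8cm]
\end{center}

\begin{abstract}
We determine the order of the optimal constant in the discrete Korn inequality for objective structures, for every exponent $1\le p\le\infty$ and every period or sample size $N$. If the structure extends in at least two directions, this order is $\min\{1/(p-1),\log N/\log\log N\}$ for $p\le2$ and $\min\{p,\log N\}$ for $p>2$. The interaction range is only assumed to be infinitesimally rigid, a condition which for finite samples is also necessary. For space groups the same constant governs the nonlinear rigidity estimate. As a by-product we find the exact growth of the constant in Ornstein's non-inequality for the mixed derivative of trigonometric polynomials in two variables.
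\end{abstract}

\tableofcontents

\section{Introduction}

Korn's inequality bounds the gradient of a displacement $v\colon\R^n\to\R^n$, $n\ge2$, by its linearized strain $e(v)=\frac12(\nabla v+(\nabla v)^T)$. For periodic $v$ and $1<p<\infty$ it reads
\[\norm{\nabla v}_{L^p}\le C_p\norm{e(v)}_{L^p}.\]
The best constant is of order $\max\{p,1/(p-1)\}$. On $\R^n$, Cassese \cite{Cas1,Cas2} has determined the constant for the skew part of $\nabla v$ up to a factor $\sqrt3$. For $p=1$ and $p=\infty$ the inequality is false \cite{Orn,CFM,dLM}, and so is its nonlinear counterpart, the geometric rigidity estimate of Friesecke, James and M\"uller \cite{FJM}. A recent account is \cite{Con}.

A particle system has a smallest length. For a sample of size $N$ the endpoint constants are therefore finite, and one can ask how fast they grow. Singular integral estimates give the upper bound $C\log N$. The closest earlier work on this question is due to Kazaniecki and Wojciechowski \cite{KW}. They study the least constant $K_N$ in
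\begin{equation}\label{eq:KW}
\norm{\partial_1\partial_2h}_{L^1}\le K_N\big(\norm{\partial_1^2h}_{L^1}+\norm{\partial_2^2h}_{L^1}\big)
\end{equation}
for trigonometric polynomials $h$ of degree at most $N$ in two variables. This is Korn's inequality for the fields $(\partial_1h,-\partial_2h)$. They show that $c(\log N)^{1/2}\le K_N\le C\log N$ and conjecture that the optimal exponent is one.

Discrete rigidity estimates underlie the stability theory of crystals, see, e.g., \cite{CDKM,HO}. The objective structures of James \cite{Jam} form a much larger class, which includes helices, nanotubes and sheets. They are the orbits of discrete groups of Euclidean isometries. Such a structure extends in $n$ of the $d$ space directions and is bounded in the others. Schmidt and Steinbach \cite{SS} proved a Korn inequality in this generality and applied it to stability in \cite{SS2}. For a finite interaction range $\RR$ they compare two $\ell^2$ seminorms of a periodic displacement. The first, $\norm{\cdot}_\RR$, measures on each patch the distance to all infinitesimal rigid motions. The second, $\norm\cdot_{\RR,0}$, does not discount rotations within the $n$ extended directions. Their main theorem says that the two are equivalent if $\RR$ satisfies a combinatorial condition called admissibility.

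Our aim is the sharp form of that theorem. For $N\ge3$ set
\begin{equation}\label{eq:kappa}
\kappa(p,N)=\begin{cases}
\min\Big\{\dfrac1{p-1},\dfrac{\log N}{\log\log N}\Big\}&\text{if }1\le p\le2,\\[3mm]
\min\{p,\log N\}&\text{if }2<p\le\infty.
\end{cases}
\end{equation}
Our main result, Theorem~\ref{thm:main}, states that for $n\ge2$ the optimal constant in the $\ell^p$ version of the inequality is comparable to $\kappa(p,N)$, uniformly in $p$ and $N$. This holds for displacements of period $N$, and for arbitrary displacements on samples of size $N$. The two endpoints thus behave differently: a full logarithm is lost in $\ell^\infty$, but only $\log N/\log\log N$ in $\ell^1$. Admissibility is replaced by the qualitative condition that only infinitesimal rigid motions have zero energy, and for finite samples this condition is necessary. The theorem of \cite{SS} corresponds to $p=2$, periodic displacements and admissible ranges.

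Theorem~\ref{thm:nonlinear} shows that $\kappa(p,N)$ is also the order of the optimal constant in the nonlinear rigidity estimate for space groups. Corollary~\ref{cor:KW} shows that $K_N\asymp\log N/\log\log N$ in \eqref{eq:KW}. So in this model case the exponent conjectured in \cite{KW} is correct, while the upper bound $\log N$ is not attained.

The main step is the upper bound near $p=1$. Under repeated mollification the $L^p$ norm of the strain decreases, so on most scales it decreases very little. On such a scale the strain locally points almost in one fixed direction. For strains of this kind a Korn inequality does hold in $L^1$, uniformly in the direction (Lemma~\ref{lem:local}). This lets us cross a range of scales of ratio $(\log N)^c$ at bounded average cost. Iterated mollification has been used to select good scales by Conti, Garroni and M\"uller \cite{CGM}. The analysis of strains with a fixed direction is also central to the structure theory of functions of bounded deformation \cite{DPR}. Our lower bound uses the Riesz product construction of \cite{KW}, with smaller frequency gaps and a direct estimate in place of Lata{\l}a's inequality \cite{Lat}.

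All constants are determined up to factors that depend on the structure and the ranges. For $n<d$ the estimate is intrinsic, as in \cite{SS}, whose examples show that bending prevents a full Korn inequality. We prove the nonlinear estimate only for space groups, admissible ranges and periodic deformations.

\subsection*{Outline}
Section~\ref{sec:structures} introduces the structures, the seminorms and the notion of a rigid range. Section~\ref{sec:continuum} contains the analytical core, a sharp Korn inequality for mollified fields. In Section~\ref{sec:discrete} we transfer it to objective structures and prove the main theorem. Section~\ref{sec:nonlinear} treats the nonlinear estimate. Three standard tools are collected in the appendix.

\subsection*{Notation}
We write $|\cdot|$ for the Euclidean and Frobenius norms, $B_r(x)$ for open balls, $B_r=B_r(0)$, and $\fint$ for averages. Cubes are parallel to the axes. If $Q$ has side $N$, then $Q^s$ is the concentric cube of side $N+2s$. Positive constants $c,C$ may depend on the dimension, the structure, the ranges and fixed cut-off functions, but never on $p$ or $N$. We write $a\asymp b$ if $ca\le b\le Ca$. Note that $\kappa\ge1$ and that $\kappa(p,N')\asymp\kappa(p,N)$ if $N'\asymp N$.

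\section{Objective structures}\label{sec:structures}

We recall the setting of \cite{SS}, in terms of displacements defined on the structure itself, and then introduce our hypothesis on the interaction range.

\subsection{Discrete groups and their orbits}

An \emph{objective structure} is an orbit $X=\G\cdot x_0$ of a discrete group $\G$ of isometries of $\R^d$. We denote the linear part of $g\in\G$ by $L(g)$ and the stabilizer of $x_0$ by $\G_{x_0}$. The following facts can be found in \cite[Section~2.1]{SS}, where $n$ is called $d_2$.

\begin{Theorem}
In suitable Euclidean coordinates $\R^d=\R^{d-n}\times\R^n$, every $g\in\G$ acts by $(x',z)\mapsto(A_gx',\pi(g)\cdot z)$. Here $A_g$ is orthogonal and $\pi$ is a homomorphism with finite kernel onto a space group of $\R^n$. Let $\Lambda$ be the translation lattice of this space group, and let $\T\subset\G$ contain exactly one preimage of each translation. There is an $m_0\in\N$ such that, for all $N\in M_0:=m_0\N$, the set $\T^N=\{t^N\mid t\in\T\}$ is a normal subgroup of finite index, which $\pi$ maps bijectively onto the translations by $N\Lambda$.
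\end{Theorem}

Let $\CC_N$ be a set of representatives of $\G/\T^N$, so that $|\CC_N|\asymp N^n$. Let $P(x',z)=z$ and $z_g=P(g\cdot x_0)$. Then $z_{gh}=\pi(g)\cdot z_h$. Balls of a given radius contain $z_g$ for a bounded number of $g$. We fix $\rho$ such that the balls $B_{\rho/2}(z_g)$ cover $\R^n$.

We may assume that
\begin{equation}\label{eq:axis}
P^T\R^n=\{0\}\times\R^n\subset\aff X.
\end{equation}
Indeed, if $\pi(t)$ is the translation by $\lambda\in\Lambda$, then $(t^m\cdot x_0-x_0)/m\to P^T\lambda$. Hence the affine hull of $X$ has the form $V\times\R^n$, with $V$ invariant under all $A_g$. The point of $V$ closest to $0$ is fixed by all $A_g$, and we take it as the origin of $\R^{d-n}$.

\subsection{Displacements and rigidity seminorms}

A \emph{displacement} is a map $w\colon X\to\R^d$. An \emph{infinitesimal rigid motion} is a map $r(x)=a+Sx$ with $a\in\R^d$ and $S\in\Skew(d)$. The infinitesimal rotations within the extended directions are
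\[w_\Omega(x)=P^T\Omega Px,\qquad\Omega\in\Skew(n).\]

\begin{Definition}
For a finite set $Y\subset X$ let
\[\delta(w,Y)=\min_{a\in\R^d,\ S\in\Skew(d)}\Big(\sum_{x\in Y}|w(x)-a-Sx|^2\Big)^{1/2},\]
and let $\delta_0(w,Y)$ be the same minimum under the constraint $PSP^T=0$. A \emph{range} is a finite nonempty set $\RR\subset\G$ with $\RR\G_{x_0}=\RR$. For $g\in\G$ we set
\[\delta^\RR w(g)=\delta(w,g\RR\cdot x_0),\qquad\delta_0^\RR w(g)=\delta_0(w,g\RR\cdot x_0).\]
\end{Definition}

Since $L(g)$ is block diagonal, the displacement $w^g(x)=L(g)^Tw(g\cdot x)$ satisfies
\begin{equation}\label{eq:cov}
\delta(w,g\cdot Y)=\delta(w^g,Y),\qquad\delta_0(w,g\cdot Y)=\delta_0(w^g,Y).
\end{equation}

\begin{Definition}
For $N\in M_0$ we call $w$ \emph{$N$-periodic} if $w^t=w$ for all $t\in\T^N$. For a $\T^N$-periodic function $b\colon\G\to\R$ let $\norm b_p=(|\CC_N|^{-1}\sum_{g\in\CC_N}|b(g)|^p)^{1/p}$. For $N$-periodic $w$ we define
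\[\norm w_{\RR,p}=\norm{\delta^\RR w}_p,\qquad\norm w_{\RR,0,p}=\norm{\delta_0^\RR w}_p.\]
For a cube $Q\subset\R^n$ and any $b\colon\G\to\R$ let $\norm b_{\ell^p(Q)}=(\sum_{g:\,z_g\in Q}|b(g)|^p)^{1/p}$. For $p=\infty$ we take maxima.
\end{Definition}

\begin{Remark}
In \cite[Section~3.1]{SS} a displacement is a map $u\colon\G\to\R^d$. It corresponds to $w(g\cdot x_0)=|\G_{x_0}|^{-1}\sum_{h\in g\G_{x_0}}L(h)u(h)$, and the $\T^N$-periodic $u$ give exactly the $N$-periodic $w$. The seminorms of \cite{SS} are $\norm u_\RR=|\G_{x_0}|^{1/2}\norm w_{\RR,2}$ and $\norm u_{\RR,0}=|\G_{x_0}|^{1/2}\norm w_{\RR,0,2}$.
\end{Remark}

\subsection{Rigid ranges}

\begin{Definition}
A range $\RR$ is \emph{spanning} if $\aff(\RR\cdot x_0)=\aff X$. It is \emph{rigid} if every displacement $w$ with $\delta^\RR w\equiv0$ is the restriction of an infinitesimal rigid motion. Following \cite{SS}, it is \emph{admissible} if $\RR'\RR''\subset\RR$ for two sets $\RR',\RR''\ni\id$ such that $\RR'$ generates $\G$ and $\aff(\RR''\cdot x_0)=\aff X$.
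\end{Definition}

Admissible ranges are spanning and rigid. Indeed, for $h\in\RR'$ the patches $g\RR\cdot x_0$ and $gh\RR\cdot x_0$ both contain $gh\RR''\cdot x_0$. If $w$ is an infinitesimal rigid motion on each of them, the two motions agree on $\aff X$. Since $\RR'$ generates $\G$, all these motions agree. The converse fails for the most familiar stencil.

\begin{Example}
Let $\G=X=\Z^n$, $n\ge2$, and $\RR=\{0,e_1,\dots,e_n\}$. This range is not admissible, because necessarily $\RR''=\RR$ and then $\RR'=\{0\}$. In terms of forward differences, $\delta^\RR w\equiv0$ means $D_iw_j+D_jw_i=0$ for all $i,j$. This gives $D_kD_iw_j=-D_kD_jw_i=D_jD_iw_k=-D_iD_kw_j$. So $w$ is affine with skew linear part, and $\RR$ is rigid.
\end{Example}

Rigidity of the infinite structure is always witnessed by finitely many patches. For bar-joint frameworks this principle is due to Kitson and Power \cite{KP}.

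\begin{Lemma}\label{lem:finite}
Let $\RR$ be rigid and $Y\subset X$ finite. There are a finite set $\HH\subset\G$ and a constant $C$ such that for all $w$ and $g$
\[\delta(w,g\cdot Y)\le C\sum_{h\in\HH}\delta^\RR w(gh).\]
\end{Lemma}
\begin{proof}
Let $V$ be the space of finitely supported maps $f\colon X\to\R^d$. Through the pairing $\langle f,w\rangle=\sum_xf(x)\cdot w(x)$, its algebraic dual is the space of all displacements. Let $V(Y)$ consist of those $f$ that are supported in $Y$ and annihilate all infinitesimal rigid motions. Then $\delta(w,Y)$ is the norm of $\langle\cdot,w\rangle$ on $V(Y)$.

If $w$ annihilates $V'=\sum_{h\in\G}V(h\RR\cdot x_0)$, then $\delta^\RR w\equiv0$, so by rigidity $w$ annihilates $V(Y)$. Hence $V(Y)\subset V'$. Writing each element of a basis of $V(Y)$ as a finite sum of elements of the spaces $V(h\RR\cdot x_0)$ proves the claim for $g=\id$. The general case follows from \eqref{eq:cov}.
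\end{proof}

\section{Korn's inequality at finite resolution}\label{sec:continuum}

In this section $n\ge2$, $\Lambda\subset\R^n$ is any lattice and $N\ge3$ is real. For $N\Lambda$-periodic functions, $\norm\cdot_p$ is the $L^p$ norm with respect to normalized measure on a period cell. We fix an even function $\phi\in C_c^\infty(B_1)$ with $\phi\ge0$, $\int\phi=1$ and $\phi\ge c$ on $B_{1/2}$.

\subsection{A local estimate}

Our first lemma is uniform across the transition from hyperbolic to elliptic operators.

\begin{Lemma}\label{lem:scalar}
There is an absolute constant $C$ with the following property. For every $\sigma\in[-1,1]$ there is a probability measure $\nu$ on the unit disk such that for all smooth $f$ on that disk
\[|\partial_2f(0)|\le C\int\big(|f|+|\partial_1f|+|\partial_2^2f+\sigma\partial_1^2f|\big)\,d\nu.\]
\end{Lemma}
\begin{proof}
\emph{Case 1: $\sigma=-b^2$ with $0\le b\le1$.} For $0\le t\le\frac12$ let $\gamma(t)=t(b,1)$ and $h=(\partial_2f-b\partial_1f)\circ\gamma$. Then
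\[h'=(\partial_2^2f+\sigma\partial_1^2f)\circ\gamma,\qquad h=(f\circ\gamma)'-2b(\partial_1f)\circ\gamma.\]
Fix $\zeta\in C_c^\infty(0,\frac12)$ with $\zeta\ge0$ and $\int\zeta=1$. An integration by parts gives
\[|h(0)|\le\Big|\int\zeta h\Big|+\int|h'|\le C\int_0^{1/2}\big(|f|+|\partial_1f|\big)\circ\gamma\,dt+\int_0^{1/2}|h'|\,dt.\]
Since $\partial_2f(0)=h(0)+b\partial_1f(0)$, we can take for $\nu$ the mean of the Dirac mass at $0$ and the uniform distribution on the segment $\gamma$.

\emph{Case 2: $\sigma=b^2$ with $0<b\le1$.} The function $h(y)=f(by_1,y_2)$ satisfies $\Delta h(y)=(\partial_2^2f+\sigma\partial_1^2f)(by_1,y_2)$. Green's formula with a cut-off gives the standard estimate
\[|\nabla h(0)|\le C\int_{B_1}\big(|h|+|y|^{-1}|\Delta h|\big)\,dy.\]
We take for $\nu$ the normalized image of $|y|^{-1}dy$ under $y\mapsto(by_1,y_2)$.
\end{proof}

For a symmetric matrix $A$ with $|A|=1$ let $\Pi_AE=E-\langle E,A\rangle A$. The next lemma says that Korn's inequality holds even for $p=1$, provided the strain has some additional regularity transversally to one direction.

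\begin{Lemma}\label{lem:local}
Let $1\le p\le\infty$ and let $A$ be symmetric with $|A|=1$. For every smooth $v$ and $\ell>0$,
\[\min_{S\in\Skew(n)}\norm{\nabla v-S}_{L^p(B_\ell)}\le C\big(\norm{e(v)}_{L^p(B_{2\ell})}+\ell\norm{\nabla\Pi_Ae(v)}_{L^p(B_{2\ell})}\big),\]
where $C$ depends only on $n$.
\end{Lemma}
\begin{proof}
After scaling and rotating we have $\ell=1$ and $A=\diag(\alpha_1,\dots,\alpha_n)$. By Lemma~\ref{lem:PK} we may subtract an infinitesimal rigid motion and assume $\norm v_{L^p(B_2)}\le C\norm{e(v)}_{L^p(B_2)}$. Write $e_{ij}$ for the entries of $e(v)$.

Take $i\ne j$, labelled so that $|\alpha_j|\le|\alpha_i|$, and choose $\sigma\in[-1,1]$ with $\alpha_j=\sigma\alpha_i$. We have the identity
\[\partial_j^2v_i+\sigma\partial_i^2v_i=2\partial_je_{ij}-\partial_i(e_{jj}-\sigma e_{ii}).\]
The functionals $E\mapsto E_{ij}$ and $E\mapsto E_{jj}-\sigma E_{ii}$ vanish at $A$. So the right-hand side is bounded by $C|\nabla\Pi_Ae(v)|$. For $x\in B_1$ apply Lemma~\ref{lem:scalar} to $f(t)=v_i(x+t_1e_i+t_2e_j)$, and note that $\partial_iv_i=e_{ii}$. By Minkowski's inequality,
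\[\norm{\partial_jv_i}_{L^p(B_1)}\le C\big(\norm v_{L^p(B_2)}+\norm{e(v)}_{L^p(B_2)}+\norm{\nabla\Pi_Ae(v)}_{L^p(B_2)}\big).\]
As $\partial_iv_j=2e_{ij}-\partial_jv_i$, this controls all entries of $\nabla v$.
\end{proof}

\subsection{The upper bound}

We use the scales $M^j$, $0\le j\le k+1$, where
\[M=\max\big\{16,(\log N)^{1/(8n+16)}\big\},\qquad k=\lceil\log N/\log M\rceil.\]
Then $M^k\ge N$. Since $k\le C\log N/\log\log N$ and $M^{n+2}\le C(\log N)^{1/8}$, we also have
\begin{equation}\label{eq:count}
k+M^{n+2}k^{3/4}\le C\frac{\log N}{\log\log N}.
\end{equation}
Set $\phi_j=M^{-jn}\phi(M^{-j}\,\cdot)$ and $\Phi_j=\phi_{j+2}*\phi_{j+1}*\phi_j$. The following lemma estimates the passage from one scale to the next in terms of the defect in Jensen's inequality.

\begin{Lemma}\label{lem:step}
Let $1\le p\le2$, $j\ge0$, $\ell=M^{j+1}$ and $x\in\R^n$, and let $v$ be locally Lipschitz. Set
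\[m=(\Phi_j*|e(v)|^p)(x),\qquad\vartheta=m-|(\Phi_j*e(v))(x)|^p\ge0.\]
Then
\[\fint_{B_\ell(x)}|\phi_j*\nabla v-\phi_{j+1}*\phi_j*\nabla v|^p\le C\fint_{B_{5\ell}(x)}|e(v)|^p+CM^{n+2}(m\vartheta)^{1/2}.\]
\end{Lemma}
\begin{proof}
Write $E=e(v)$ and $\bar E=(\Phi_j*E)(x)$. Choose a symmetric $A$ with $|A|=1$ and $\bar E=|\bar E|A$, and let $s=\langle E,A\rangle$. Where $E\neq0$ we have
\[|E|^p-|s|^p\ge|E|^{p-1}(|E|-|s|)\ge\tfrac12|E|^{p-2}|\Pi_AE|^2.\]
Hence $|\Pi_AE|^p\le|E|^{p-1}|\Pi_AE|\le\big(2|E|^p(|E|^p-|s|^p)\big)^{1/2}$ everywhere. Since $(\Phi_j*s)(x)=|\bar E|$, Jensen's inequality gives $(\Phi_j*|s|^p)(x)\ge|\bar E|^p$. By the Cauchy--Schwarz inequality,
\[(\Phi_j*|\Pi_AE|^p)(x)\le(2m\vartheta)^{1/2}.\]
The kernel $\phi_{j+1}*\phi_j$ is supported in $B_{2\ell}$, and $\phi_{j+2}\ge c(M\ell)^{-n}$ on $B_{7\ell}$. So $\Phi_j\ge c(M\ell)^{-n}$ on $B_{5\ell}$, and
\begin{equation}\label{eq:transversal}
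\fint_{B_{5\ell}(x)}|\Pi_AE|^p\le CM^n(m\vartheta)^{1/2}.
\end{equation}
Now let $u=\phi_j*v$. Convolution with $\phi_{j+1}$ fixes constants. Using Lemma~\ref{lem:local} and $\norm{\nabla\phi_j}_{L^1}\le CM/\ell$, we obtain
\begin{align*}
\norm{\nabla u-\phi_{j+1}*\nabla u}_{L^p(B_\ell(x))}
&\le2\min_{S\in\Skew(n)}\norm{\nabla u-S}_{L^p(B_{2\ell}(x))}\\
&\le C\norm{\phi_j*E}_{L^p(B_{4\ell}(x))}+C\ell\norm{\nabla\phi_j*\Pi_AE}_{L^p(B_{4\ell}(x))}\\
&\le C\norm E_{L^p(B_{5\ell}(x))}+CM\norm{\Pi_AE}_{L^p(B_{5\ell}(x))}.
\end{align*}
Together with \eqref{eq:transversal} and $p\le2$, this proves the claim.
\end{proof}

\begin{Theorem}\label{thm:torus}
For all $1\le p\le\infty$ and all $N\Lambda$-periodic Lipschitz maps $v\colon\R^n\to\R^n$,
\[\norm{\phi*\nabla v}_p\le C\kappa(p,N)\norm{e(v)}_p.\]
\end{Theorem}
\begin{proof}
\emph{Step 1: Singular integrals.} Let $T=\nabla\Delta^{-1}\Div$. We have $\nabla v=TZ$ with $Z=2e(v)-(\tr e(v))I$. By Theorem~\ref{thm:CZ},
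\begin{equation}\label{eq:CZ}
\norm{\phi*TZ}_p\le C\max\{p,1/(p-1)\}\norm Z_p\qquad(1<p<\infty).
\end{equation}
If $p\ge q:=\max\{2,\log N\}$, then H\"older's inequality gives
\begin{equation}\label{eq:Nik}
\norm{\phi*TZ}_p\le\norm{\phi*TZ}_\infty\le CN^{n/q}\norm{TZ}_q\le Cq\norm Z_q\le C\log N\,\norm Z_p.
\end{equation}
It remains to prove the bound $C\log N/\log\log N$ for $1\le p\le2$. For this we also note that $M^k\ge N$ implies
\begin{equation}\label{eq:top}
\norm{\phi_k*\dots*\phi_0*TZ}_2\le C\norm{\phi_k*Z}_2\le C\norm Z_1.
\end{equation}

\emph{Step 2: Summation over the scales.} Normalize $\norm{e(v)}_p=1$. Let $v_{-1}=v$, $v_j=\phi_j*v_{j-1}$ and $E_j=e(v_j)$. The norms $\norm{E_j}_p$ do not increase with $j$. Therefore
\[\theta_j:=\norm{E_{j-1}}_p^p-\norm{E_{j+2}}_p^p\ge0,\qquad\sum_{j\ge0}\theta_j\le3.\]
Apply Lemma~\ref{lem:step} to $v_{j-1}$ and average over $x$ in a period cell. The mean of $m$ is at most $1$ and the mean of $\vartheta$ is $\theta_j$. By the Cauchy--Schwarz inequality,
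\[\norm{\nabla v_j-\nabla v_{j+1}}_p^p\le C\big(1+M^{n+2}\theta_j^{1/2}\big).\]
Since $t^{1/p}\le1+t$, the same bound holds without the exponent $p$ on the left. With \eqref{eq:top} it follows that
\[\norm{\nabla v_0}_p\le\norm{\nabla v_k}_2+C\sum_{j=0}^{k-1}\big(1+M^{n+2}\theta_j^{1/2}\big)\le C\big(k+M^{n+2}k^{1/2}\big).\]
As $\nabla v_0=\phi*\nabla v$, the claim follows from \eqref{eq:count}.
\end{proof}

\begin{Corollary}\label{cor:cube}
Let $Q$ be a cube of side $N$ and $Q'=\{z\mid B_1(z)\subset Q\}$. For all $1\le p\le\infty$ and all smooth $v$,
\[\min_{\Omega\in\Skew(n)}\norm{\phi*\nabla v-\Omega}_{L^p(Q')}\le C\kappa(p,N)\norm{e(v)}_{L^p(Q)}.\]
\end{Corollary}
\begin{proof}
Let $Q=(0,N)^n$. By Lemma~\ref{lem:PK} we may assume $\norm v_{L^p(Q)}\le CN\norm{e(v)}_{L^p(Q)}$. We use Nitsche's reflection \cite{Nit}. With $J_m=\diag(-m,1,\dots,1)$, extend $v|_Q$ to $-N/2<z_1<0$ by
\[3J_1v(J_1z)-2J_2v(J_2z).\]
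This matches $v$ on $\{z_1=0\}$, and the strain of $J_mv(J_m\,\cdot)$ is $J_me(v)(J_m\,\cdot)J_m$. Treating all faces in turn, we get a Lipschitz extension to $Q^{N/2}$. The $L^p$ norms of the field and of its strain grow at most by a factor $C$.

Multiply the extension by a cut-off function that is supported in $Q^{N/2}$, equals $1$ on $Q$ and has gradient at most $C/N$. The strain of the product has $L^p$ norm at most $C\norm{e(v)}_{L^p(Q)}$. Now apply Theorem~\ref{thm:torus} to its $2N\Z^n$-periodic continuation.
\end{proof}

\subsection{The lower bound}

We begin with a variant of the Riesz product construction in \cite{KW}.

\begin{Lemma}\label{lem:Riesz}
For every $k\in\N$ there is a smooth $\Z^2$-periodic function $f$ such that for all $1\le p\le1+1/k$
\[\norm{\Delta f}_p+\norm{\partial_1\partial_2f}_p\le C,\qquad\norm{\partial_2^2f-\partial_1^2f}_1\ge k-C,\qquad\norm{\nabla^3f}_\infty\le C(64k)^k.\]
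\end{Lemma}
\begin{proof}
Convolve $8\cdot\mathbf 1_{[0,1/8]}$ with a smooth probability density supported in $[0,\frac18]$, and let $\psi$ be the $1$-periodic continuation of the result. Let $\chi$ be the indicator function of $[0,\frac14]+\Z$. Then $0\le\psi\le8$, $\psi\chi=\psi$ and $\int_0^1\psi=1$. For every $a\in\operatorname{span}\{1,\chi,\psi\}$ the sum $\sum_{i=0}^7a(t+i/8)$ is constant almost everywhere. Hence
\[\int_0^1a(t)b(8t)\,dt=\int_0^1a\int_0^1b\]
for all bounded $1$-periodic $b$.

Let $\iota(j)=1$ for odd $j$ and $\iota(j)=2$ for even $j$. Set $\mu=8k$ and $t_j=\mu^jz_{\iota(j)}$. Applying the last identity repeatedly, starting with the lowest frequency, gives
\begin{equation}\label{eq:indep}
\int_{[0,1]^2}\prod_ja_j(t_j)\,dz=\prod_j\int_0^1a_j\qquad\text{for }a_j\in\operatorname{span}\{1,\chi,\psi\}.
\end{equation}
Let $\Psi$ be $1$-periodic with $\Psi''=\psi-1$, and define
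\[H_j=\prod_{i=1}^j\psi(t_i),\qquad H_0=1,\qquad f=\sum_{j=1}^k\mu^{-2j}\Psi(t_j)H_{j-1}.\]
The product rule gives $\norm{\nabla^3f}_\infty\le C\sum_j8^j\mu^j\le C(64k)^k$.

Any product of distinct factors $\psi(t_i)$, $i\le k$, has integral $1$ and is bounded by $8^k$. Its $L^p$ norm is therefore at most $8^{k(p-1)/p}\le8$. It follows that $\norm{\nabla^mH_{j-1}}_p\le C\mu^{m(j-1)}$ for $m=1,2$. Thus
\[\nabla^2f=\sum_{j=1}^k(H_j-H_{j-1})\,e_{\iota(j)}\otimes e_{\iota(j)}+\mathcal E,\qquad\norm{\mathcal E}_p\le Ck/\mu\le C.\]
The sum is a diagonal matrix with trace $H_k-1$, which proves the first estimate.

Up to entries of $\mathcal E$, the function $\partial_2^2f-\partial_1^2f$ equals
\[\omega=\sum_{j=1}^k(-1)^j(H_j-H_{j-1})=1+2\sum_{i=1}^{k-1}(-1)^iH_i+(-1)^kH_k.\]
For $1\le j<k$ consider the disjoint sets
\[U_j=\{z\in[0,1]^2\mid\chi(t_1)=\dots=\chi(t_j)=1,\ \chi(t_{j+1})=0\}.\]
On $U_j$ we have $H_i=0$ for $i>j$. By \eqref{eq:indep}, $\int_{U_j}H_i=\frac34\cdot4^{i-j}$ for $0\le i\le j$. So
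\[\int_{U_j}|\omega|\ge2\int_{U_j}\Big(H_j-\sum_{i<j}H_i\Big)\ge\frac32\Big(1-\frac13\Big)=1.\]
Hence $\norm\omega_1\ge k-1$.
\end{proof}

\begin{Proposition}\label{prop:test}
For all $1\le p\le\infty$ there is a smooth $N\Lambda$-periodic field $v$ with
\[\norm{e(v)}_p\le C,\qquad\norm{\nabla^2v}_\infty\le C,\qquad\norm{\nabla v}_p\ge c\kappa(p,N)-C.\]
\end{Proposition}
\begin{proof}
It suffices to find a $\Z^2$-periodic field $u\colon\R^2\to\R^2$ that satisfies the first and third bounds and $\norm{\nabla^2u}_\infty\le CN$. Indeed, we then extend $u$ trivially to $\R^n$, write $\Lambda=B\Z^n$ and set $v(z)=NB^{-T}u(B^{-1}z/N)$. This conjugates gradient and strain by $B^{-T}(\cdot)B^{-1}$.

\emph{Case 1: $p\le2$.} For $N<64$ take $u=0$. Otherwise let $k\ge1$ be the largest integer with $k(p-1)\le1$ and $(64k)^k\le N$. Then $k\ge c\kappa(p,N)$. Take $u=(\partial_2f,\partial_1f)$ with $f$ from Lemma~\ref{lem:Riesz}. The entries of $e(u)$ are $\partial_1\partial_2f$ and $\frac12\Delta f$, while $\partial_2u_1-\partial_1u_2=\partial_2^2f-\partial_1^2f$.

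\emph{Case 2: $p>2$.} We use the classical logarithmic spiral. Let $k=\lfloor\min\{p,\log_2N\}\rfloor$, and let $\zeta\in C_c^\infty(B_{1/2})$ equal $1$ on $B_{1/4}$. On $[-\frac12,\frac12]^2$ set
\[u(z)=\sum_{j=0}^{k-1}\zeta(2^jz)(-z_2,z_1).\]
The strains of the summands are uniformly bounded and are supported in annuli with disjoint interiors. So $\norm{e(u)}_\infty\le C$. Moreover $\norm{\nabla^2u}_\infty\le C2^k\le CN$. Finally $|\nabla u|\ge k$ on $B_{2^{-k-1}}$, so $\norm{\nabla u}_p\ge ck4^{-k/p}\ge ck$.
\end{proof}

The results obtained so far determine the constant in \eqref{eq:KW}.

\begin{Corollary}\label{cor:KW}
For integers $N\ge3$ we have $K_N\asymp\log N/\log\log N$.
\end{Corollary}
\begin{proof}
For the upper bound we may take $h$ real and rescale it to period $N$, so that its frequencies are bounded. Let $v=(\partial_1h,-\partial_2h)$. Then $e(v)=\diag(\partial_1^2h,-\partial_2^2h)$, and $\partial_1\partial_2h$ is an entry of $\nabla v$. The identity $\partial_j\partial_lv_i=\partial_je_{il}+\partial_le_{ij}-\partial_ie_{jl}$ and Bernstein's inequality give
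\[\norm{\nabla v-\phi*\nabla v}_1\le\norm{\nabla^2v}_1\le C\norm{\nabla e(v)}_1\le C\norm{e(v)}_1.\]
Now apply Theorem~\ref{thm:torus}.

For the lower bound, $h=\cos2\pi(z_1+z_2)$ shows $K_N\ge\frac12$, so let $N$ be large. Let $k$ be maximal with $(64k)^k\le\sqrt N$, and set $h_0(z)=f(z_1+z_2,z_1-z_2)$ with $f$ from Lemma~\ref{lem:Riesz}. The substitution preserves Haar measure. It turns $\partial_1^2h_0$ and $\partial_2^2h_0$ into $\Delta f\pm2\partial_1\partial_2f$, and $\partial_1\partial_2h_0$ into $\partial_1^2f-\partial_2^2f$. The Fej\'er mean $h$ of $h_0$ of order $N$ satisfies
\[\norm{\nabla^2h-\nabla^2h_0}_\infty\le CN^{-1}\log N\,\norm{\nabla^3h_0}_\infty\le C.\]
Hence $K_N\ge ck-C$, and $k\ge c\log N/\log\log N$.
\end{proof}

\section{A sharp discrete Korn type inequality}\label{sec:discrete}

We return to the structure $X$ and assume $n\ge2$. (For $n\le1$ we have $\delta_0=\delta$, and Lemma~\ref{lem:finite} gives the inequalities below with a bounded constant.) The passage to Section~\ref{sec:continuum} is made by gluing local rigid motions along the subspace \eqref{eq:axis}. The projection $P$ removes the rotational part of the elements of $\T^N$, so the resulting field is periodic even when $X$ has no translational symmetry.

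\begin{Lemma}\label{lem:interpolation}
Let $\RR$ be a rigid range and $\RR_0$ any range. There are a finite set $\HH\subset\G$ and a constant $C$ with the following property. For every displacement $w$ there is a smooth $v\colon\R^n\to\R^n$ such that, with $D(g)=\sum_{h\in\HH}\delta^\RR w(gh)$,
\begin{equation}\label{eq:interpolation}
|e(v)(z)|\le CD(g),\qquad\delta_0^{\RR_0}(w-w_\Omega)(g)\le CD(g)+C|\phi*\nabla v(z)-\Omega|
\end{equation}
for all $g\in\G$, $z\in B_\rho(z_g)$ and $\Omega\in\Skew(n)$. If $w$ is $N$-periodic, then $v$ is $N\Lambda$-periodic.
\end{Lemma}
\begin{proof}
Choose a finite set $Y\subset X$ with $\RR_0\cdot x_0\subset Y$ and $\aff Y=\aff X$. Let $r_g(x)=a_g+S_gx$ attain the minimum in $\delta(w,g\cdot Y)$. Its restriction to $\aff X$ is unique. By \eqref{eq:axis}, so are $r_g(P^T\cdot)$ and $\Omega_g=PS_gP^T$.

Let $\eta\in C_c^\infty(B_\rho)$ be radial, nonnegative and at least $1$ on $B_{\rho/2}$. The functions $\eta_g=\eta(\cdot-z_g)/\sum_h\eta(\cdot-z_h)$ form a partition of unity with uniformly bounded gradients. Define
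\[v(z)=\sum_{g\in\G}\eta_g(z)\,Pr_g(P^Tz).\]
Suppose $w$ is $N$-periodic, and let $t\in\T^N$ project to $\lambda\in N\Lambda$. By uniqueness, $r_{tg}(t\cdot x)=L(t)r_g(x)$ on $\aff X$. Moreover $t\cdot P^Tz=P^T(z+\lambda)$, $PL(t)=P$ and $\eta_{tg}(z+\lambda)=\eta_g(z)$. Hence $v(z+\lambda)=v(z)$.

Let $\mathcal N$ be the finite set of all $h$ with $|z_h-z_\id|<2\rho+1$, and let $Y'=\mathcal N\cdot Y$. Take $\HH$ from Lemma~\ref{lem:finite} for $Y'$, so that $\delta(w,g\cdot Y')\le CD(g)$. Let $r$ attain this minimum. For $h\in\mathcal N$ we have $|r_{gh}-r|\le2\delta(w,g\cdot Y')$ on $gh\cdot Y$. An affine map on $\aff X$ is controlled by its values on this set, uniformly in $g$ because $g$ is an isometry. So $(r_{gh}-r)(P^T\cdot)$ and its gradient are bounded by $CD(g)$ on $B_{\rho+1}(z_g)$. Since $\id\in\mathcal N$, the same is true of $(r_{gh}-r_g)(P^T\cdot)$. On that ball
\[v-Pr_g(P^T\cdot)=\sum_{h\in\mathcal N}\eta_{gh}\,P(r_{gh}-r_g)(P^T\cdot),\]
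and therefore $|\nabla v-\Omega_g|\le CD(g)$ there. This gives the first inequality in \eqref{eq:interpolation}, and also $|\phi*\nabla v-\Omega_g|\le CD(g)$ on $B_\rho(z_g)$.

Finally, $r_g-w_{\Omega_g}$ is a competitor in the definition of $\delta_0$, and
\[w-w_\Omega-(r_g-w_{\Omega_g})=(w-r_g)+w_{\Omega_g-\Omega}.\]
On $g\cdot Y$ the last term differs from a constant by at most $C|\Omega_g-\Omega|$. This gives the second inequality.
\end{proof}

In the main theorem we allow different ranges on the two sides. Taking $\RR_0=\RR$ admissible, all its hypotheses are satisfied.

\begin{Theorem}[The sharp discrete Korn inequality]\label{thm:main}
Let $X$ be an objective structure with $n\ge2$, and let $\RR$ and $\RR_0$ be ranges. If $\RR$ is rigid, there are constants $C$ and $s$ such that the following holds for all $1\le p\le\infty$ and $N\ge3$ with $K=C\kappa(p,N)$.
\begin{enumerate}
\item If $N\in M_0$, then every $N$-periodic displacement $w$ satisfies
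\[\norm w_{\RR_0,0,p}\le K\norm w_{\RR,p}.\]
\item For every cube $Q$ of side $N$ and every displacement $w$,
\[\min_{\Omega\in\Skew(n)}\norm{\delta_0^{\RR_0}(w-w_\Omega)}_{\ell^p(Q)}\le K\norm{\delta^\RR w}_{\ell^p(Q^s)}.\]
\end{enumerate}
Both the constant and the hypothesis are optimal. For any range $\RR$ and any fixed $s\ge0$:
\begin{enumerate}\setcounter{enumi}{2}
\item If $\RR_0$ is spanning and the inequality in \textup{(i)} or \textup{(ii)} holds for some $p$, $N$ and $K\ge1$, then $K\ge c\kappa(p,N)$.
\item If $\RR_0$ is rigid and \textup{(ii)} holds for some $p$, $N$ and $K<\infty$, then $\RR$ is rigid.
\end{enumerate}
\end{Theorem}
\begin{proof}
Balls of a fixed radius at least $\rho$ around the points $z_g$ cover $\R^n$ with bounded overlap. So inequalities such as \eqref{eq:interpolation} can be integrated over these balls and summed over $g$. They then become inequalities between $\ell^p$ and $L^p$ norms with constants independent of $p$. The same is true of the normalized norms in the periodic case, since $|\CC_N|\asymp N^n$.

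(i) Take $v$ and $D$ from Lemma~\ref{lem:interpolation}. Right multiplication permutes $\G/\T^N$, so $\norm D_p\le|\HH|\norm w_{\RR,p}$. By \eqref{eq:interpolation} with $\Omega=0$ and Theorem~\ref{thm:torus},
\[\norm w_{\RR_0,0,p}\le C\norm D_p+C\norm{\phi*\nabla v}_p\le C\norm D_p+C\kappa(p,N)\norm{e(v)}_p\le C\kappa(p,N)\norm D_p.\]

(ii) Apply Corollary~\ref{cor:cube} to $v$ on the cube $Q^{\rho+1}$, and let $\Omega$ be the minimizer. By \eqref{eq:interpolation},
\[\norm{\delta_0^{\RR_0}(w-w_\Omega)}_{\ell^p(Q)}\le C\norm D_{\ell^p(Q)}+C\kappa(p,N)\norm{e(v)}_{L^p(Q^{\rho+1})}\le C\kappa(p,N)\norm D_{\ell^p(Q^{2\rho+1})}.\]
Since $|z_{gh}-z_g|=|z_h-z_\id|$, the claim follows with $s=2\rho+1+\max_{h\in\HH}|z_h-z_\id|$.

(iii) We first observe that
\begin{equation}\label{eq:detect}
\delta_0^{\RR_0}w_\Omega(g)\ge c|\Omega|\qquad\text{for all }g\in\G,\ \Omega\in\Skew(n).
\end{equation}
Indeed, suppose $w_\Omega(x)=a+Sx$ on $\RR_0\cdot x_0$ with $PSP^T=0$. Then this identity holds on $\aff X$, and \eqref{eq:axis} gives $\Omega=PSP^T=0$. So $\Omega\mapsto\delta_0^{\RR_0}w_\Omega(\id)$ is a norm, and \eqref{eq:detect} follows from \eqref{eq:cov}.

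As $K\ge1$, we may assume that $N$ is large. Take $v$ from Proposition~\ref{prop:test}, for the lattice $\Lambda$ in case (i) and for $\Z^n$ in case (ii). Set $w(x)=P^Tv(Px)$. In case (i) this displacement is $N$-periodic. Let $|z-z_g|\le(\sqrt n+1)\rho$. Since $\nabla^2v$ is bounded, $w$ differs from $x\mapsto P^T\big(v(z)+\nabla v(z)(Px-z)\big)$ by at most $C$ on both patches at $g$. Splitting $\nabla v(z)$ into its symmetric and skew parts and using \eqref{eq:detect}, we get
\begin{align*}
\delta^\RR w(g)&\le C\big(|e(v)(z)|+1\big),\\
|\nabla v(z)-\Omega|&\le C\big(\delta_0^{\RR_0}(w-w_\Omega)(g)+|e(v)(z)|+1\big).
\end{align*}
In case (ii), every point of $Q$ lies within $(\sqrt n+1)\rho$ of some $z_g\in Q$. The cube $Q$ is a period cell of $v$, and $Q^s$ is covered by a bounded number of period cells. In both cases the assumed inequality therefore yields $\norm{\nabla v-\Omega}_p\le CK$ for some $\Omega$. Since $\nabla v$ has mean zero, $\norm{\nabla v}_p\le2\norm{\nabla v-\Omega}_p$. Thus $c\kappa(p,N)-C\le CK$, which proves the claim because $K\ge1$.

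(iv) Let $\delta^\RR w\equiv0$. Given $g$, apply (ii) to a cube containing $z_g$. We get $\delta_0^{\RR_0}(w-w_\Omega)(g)=0$ for some $\Omega$, and so $\delta^{\RR_0}w(g)=0$. As $\RR_0$ is rigid, $w$ is an infinitesimal rigid motion.
\end{proof}

\begin{Remark}
\begin{enumerate}
\item If $\G$ is a space group, then $\delta_0$ is the distance to the constants. Theorem~\ref{thm:main} then bounds the full discrete gradient.
\item Let $1<p<\infty$, let $\RR$ be rigid and let $\RR_0$ be spanning. If $\delta^\RR w\in\ell^p(\G)$, the minimizers in Theorem~\ref{thm:main}(ii) for an exhausting sequence of cubes stay bounded, by \eqref{eq:detect}. By Fatou's lemma any limit point $\Omega$ satisfies
\[\norm{\delta_0^{\RR_0}(w-w_\Omega)}_{\ell^p(\G)}\le C\max\{p,1/(p-1)\}\norm{\delta^\RR w}_{\ell^p(\G)}.\]
No periodicity or decay of $w$ is needed here.
\end{enumerate}
\end{Remark}

\section{Nonlinear rigidity for space groups}\label{sec:nonlinear}

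For finite deformations the strain no longer commutes with mollification. The commutator is a local variance of the deformation gradient, and these variances are summable over the scales. This is enough to carry the argument over. We use the notation of Section~\ref{sec:continuum}.

\begin{Proposition}\label{prop:nonlinear}
Let $y\colon\R^n\to\R^n$ be Lipschitz with $N\Lambda$-periodic gradient $F$. For all $1\le p\le\infty$,
\[\min_{R\in\SO(n)}\norm{\phi*F-R}_p\le C\kappa(p,N)\norm{\dist(F,\SO(n))}_p.\]
\end{Proposition}
\begin{proof}
\emph{Step 1: Reductions.} Let $\eps>0$ be an upper bound for $\norm{\dist(F,\SO(n))}_p$. Since $|F-I|\le\dist(F,\SO(n))+2\sqrt n$, we may assume that $\eps$ is smaller than a given constant. By Lemma~\ref{lem:truncation} we may assume $|F|\le C$, after replacing $\eps$ by $C\eps$.

As in \cite{FJM}, we use that $Z=F-\cof F$ satisfies $\Delta y=\Div Z$ and $|Z|\le C\dist(F,\SO(n))$. If $\bar F$ is the mean of $F$, then $F-\bar F=TZ$. Since $Z$ is bounded,
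\begin{equation}\label{eq:variance}
\norm{F-\bar F}_2^2\le C\norm Z_2^2\le C\eps^{\min\{p,2\}}.
\end{equation}
In particular $\bar F$ is close to $\SO(n)$. Moreover
\[\bar F^T\bar F-I=\fint(F^TF-I)-\fint(F-\bar F)^T(F-\bar F)\]
is of order $\eps$, so $\dist(\bar F,\SO(n))\le C\eps$. It thus suffices to estimate $\phi*F-\bar F$. By \eqref{eq:CZ} and \eqref{eq:Nik}, only the bound $C\eps\log N/\log\log N$ for $p\le2$ remains to be proved.

\emph{Step 2: The mollified strains.} Let $y_{-1}=y$ and $y_j=\phi_j*y_{j-1}$. Set $F_j=\nabla y_j$ and $E_j=\frac12(F_j^TF_j-I)$. With $\Gamma=\phi_j*\dots*\phi_0$ we have
\[E_j(x)=(\Gamma*E_{-1})(x)-\frac12\int\Gamma(x-z)(F(z)-F_j(x))^T(F(z)-F_j(x))\,dz.\]
The last term is bounded, and its $L^1$ norm is at most $\norm F_2^2-\norm{F_j}_2^2\le\norm{F-\bar F}_2^2\le C\eps^p$. Hence $\norm{E_j}_p\le C\eps$ for all $j$. Next let
\[\gamma_j=\fint\!\!\int\Phi_j(x-z)|F_{j-1}(z)-F_{j+2}(x)|^2\,dz\,dx=\norm{F_{j-1}}_2^2-\norm{F_{j+2}}_2^2.\]
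By \eqref{eq:variance}, $\sum_{j\ge0}\gamma_j\le3\norm{F-\bar F}_2^2\le C\eps^p$.

\emph{Step 3: Linearization on one scale.} Fix $j\ge0$ and $x$, and let $G=F_{j+2}(x)$. The field $v^x(z)=G^Ty_{j-1}(z)-\frac12(G^TG+I)z$ satisfies
\begin{equation}\label{eq:linearized}
e(v^x)=E_{j-1}-\tfrac12(F_{j-1}-G)^T(F_{j-1}-G),\qquad(\Phi_j*e(v^x))(x)=E_{j+2}(x).
\end{equation}
Let $m(x)$ and $\vartheta(x)$ be the quantities of Lemma~\ref{lem:step} for $v^x$, and let $\theta_j=\fint\vartheta$. Since $|F_{j-1}-G|^{2p}\le C|F_{j-1}-G|^2$, Minkowski's inequality gives
\[\Big(\fint m\Big)^{1/p}\le\norm{E_{j-1}}_p+C\gamma_j^{1/p}\le C\eps.\]
Consequently $\theta_j\le\norm{E_{j-1}}_p^p-\norm{E_{j+2}}_p^p+C\eps^{p-1}\gamma_j^{1/p}$. By H\"older's inequality,
\begin{equation}\label{eq:theta}
\sum_{j=0}^{k-1}\theta_j\le C\eps^p\big(1+k^{1-1/p}\big)\le C\eps^pk^{1/2}.
\end{equation}

The left-hand side in Lemma~\ref{lem:step} is the mean of $|G^T(F_j-F_{j+1})|^p$ over $B_\ell(x)$. If $|E_{j+2}(x)|\le\frac14$, then $|G^{-1}|\le C$. Otherwise $|F_j-F_{j+1}|\le C\le C'|E_{j+2}(x)|$ everywhere. In either case
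\[\fint_{B_\ell(x)}|F_j-F_{j+1}|^p\le C|E_{j+2}(x)|^p+C\fint_{B_{5\ell}(x)}|e(v^x)|^p+CM^{n+2}(m(x)\vartheta(x))^{1/2}.\]
Recall that $\Phi_j\ge c(M\ell)^{-n}$ on $B_{5\ell}$. By \eqref{eq:linearized}, the mean over $x$ of the second term on the right is therefore at most $C\eps^p+CM^n\gamma_j$. Averaging over $x$ and using $t^{1/p}\le1+t$, we obtain
\[\eps^{-1}\norm{F_j-F_{j+1}}_p\le C+CM^{n+2}\big(\eps^{-p}\gamma_j+(\eps^{-p}\theta_j)^{1/2}\big).\]

\emph{Step 4: Summation.} By \eqref{eq:top} we have $\norm{F_k-\bar F}_p\le C\eps$. Summing over $0\le j<k$ and using \eqref{eq:theta} and the Cauchy--Schwarz inequality gives
\[\norm{F_0-\bar F}_p\le C\eps\big(k+M^{n+2}k^{3/4}\big).\]
We conclude by \eqref{eq:count}.
\end{proof}

Now let $\G$ be a space group, so that $d=n$, and let $\RR$ be a range. We call a deformation $y\colon X\to\R^n$ \emph{$N$-periodic} if there is a matrix $B$ with $y(x+\lambda)=y(x)+B\lambda$ for all $x\in X$ and $\lambda\in N\Lambda$. For $R\in\SO(n)$ set
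\[W_Ry(g)=\min_{a\in\R^n}\Big(\sum_{x\in g\RR\cdot x_0}|y(x)-a-Rx|^2\Big)^{1/2},\qquad Wy(g)=\min_{R\in\SO(n)}W_Ry(g).\]

\begin{Theorem}[Sharp discrete geometric rigidity]\label{thm:nonlinear}
Let $\G$ be a space group in dimension $n\ge2$ and let $\RR$ be admissible. For $1\le p\le\infty$ and $N\in M_0$, $N\ge3$, let $K\ge1$ be the least constant such that
\[\min_{R\in\SO(n)}\norm{W_Ry}_p\le K\norm{Wy}_p\]
for all $N$-periodic deformations $y$. Then $K\asymp\kappa(p,N)$.
\end{Theorem}
\begin{proof}
For $g\in\CC_N$ choose $r_g(x)=a_g+R_gx$ attaining $Wy(g)$. If $t$ is the translation by $\lambda\in N\Lambda$, set $r_{tg}(x+\lambda)=r_g(x)+B\lambda$. Then $r_{tg}$ attains $Wy(tg)$. For $h\in\RR'$ we have $|r_g-r_{gh}|\le Wy(g)+Wy(gh)$ on the set $gh\RR''\cdot x_0$, whose affine hull is $\R^n$.

Write each element of the finite set $\mathcal N$ from the proof of Lemma~\ref{lem:interpolation} as a word in $\RR'$ and its inverses. Adding the estimates along these words, we find a finite set $\HH\ni\id$ such that for all $h\in\mathcal N$
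\[|r_{gh}-r_g|+|R_{gh}-R_g|\le CD(g)\quad\text{on }B_{\rho+1}(z_g),\qquad D(g):=\sum_{h'\in\HH}Wy(gh').\]
Hence $\tilde y=\sum_g\eta_gr_g$ has an $N\Lambda$-periodic gradient, and $|\nabla\tilde y-R_g|\le CD(g)$ on $B_{\rho+1}(z_g)$. For $z\in B_\rho(z_g)$ it follows that
\[\dist(\nabla\tilde y(z),\SO(n))\le CD(g),\qquad W_Ry(g)\le CD(g)+C|\phi*\nabla\tilde y(z)-R|.\]
The upper bound now follows from Proposition~\ref{prop:nonlinear}, as in Theorem~\ref{thm:main}(i).

For the lower bound take $y(x)=x+\tau v(x)$, with $v$ from Proposition~\ref{prop:test} and $\tau>0$. Let $z\in B_\rho(z_g)$. Comparing with the exponential of the skew part of $\tau\nabla v(z)$ gives, as $\tau\to0$,
\[Wy(g)\le C\tau\big(|e(v)(z)|+1\big)+o(\tau).\]
Since $\RR$ is spanning, we also have $|I+\tau\nabla v(z)-R|\le C(W_Ry(g)+\tau)$ for every $R$. Finally $\norm{I+\tau\nabla v-R}_p\ge\frac\tau2\norm{\nabla v}_p$, because $\nabla v$ has mean zero. Letting $\tau\to0$ yields $\norm{\nabla v}_p\le CK$, and hence $K\ge c\kappa(p,N)$.
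\end{proof}

\appendix
\section{Selected auxiliary results}

The entries of $T=\nabla\Delta^{-1}\Div$ are second order Riesz transforms. Their norms on $\R^n$ are estimated in \cite[Chapter~II, \S6.2]{Ste}, and the bounds transfer to tori by \cite[Chapter~VII, \S3]{SW}.

\begin{Theorem}\label{thm:CZ}
For $1<p<\infty$ and $N\Lambda$-periodic matrix fields $Z$,
\[\norm{TZ}_p\le C\max\{p,1/(p-1)\}\norm Z_p.\]
\end{Theorem}

The Poincar\'e--Korn inequality is classical. We include a proof because we need a constant that does not depend on $p$.

\begin{Lemma}\label{lem:PK}
Let $U\subset\R^n$ be a ball or a cube of diameter $\ell$, let $1\le p\le\infty$ and let $v$ be smooth. There is an infinitesimal rigid motion $r$ with $\norm{v-r}_{L^p(U)}\le C\ell\norm{e(v)}_{L^p(U)}$, where $C$ depends only on $n$.
\end{Lemma}
\begin{proof}
Let $\ell=1$ and fix $\zeta\in C_c^\infty(U)$ with $\int\zeta=1$. For $x,z\in U$,
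\[(v(x)-v(z))\cdot(x-z)=\int_0^1(x-z)\cdot e(v)(z+t(x-z))(x-z)\,dt.\]
Multiply by $\partial_i\zeta(z)$ and integrate over $z$. The left-hand side becomes $v_i(x)-a_i(x)$, where $a_i(x)=\int\partial_i\zeta(z)\,v(z)\cdot(x-z)\,dz$. The map $a$ is affine and $e(a)=-\int\zeta e(v)$. For fixed $t$, substituting in $x$ if $t\ge\frac12$ and in $z$ otherwise shows that
\[\int_U\int_U|e(v)(z+t(x-z))|^p\,dx\,dz\le2^n|U|\int_U|e(v)|^p\]
for $p<\infty$, and the case $p=\infty$ is immediate. So $\norm{v-a}_{L^p(U)}+|e(a)|\le C\norm{e(v)}_{L^p(U)}$. Removing the symmetric part from $a$ gives $r$.
\end{proof}

Finally we need a periodic form of the Lipschitz truncation in \cite[Proposition~A.1]{FJM}.

\begin{Lemma}\label{lem:truncation}
Let $y$ be Lipschitz with $N\Lambda$-periodic gradient, and let $\norm{\dist(\nabla y,\SO(n))}_p\le\eps\le1$. There is a map $\tilde y$ with $N\Lambda$-periodic gradient such that $|\nabla\tilde y|\le C$ and $\norm{\nabla y-\nabla\tilde y}_p\le C\eps$.
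\end{Lemma}
\begin{proof}
For $p=\infty$ take $\tilde y=y$. Otherwise write $y(z)=\bar Fz+u(z)$ with $u$ periodic, and note that $|\bar F|\le\sqrt n+1$. Let $U$ be the set on which the Hardy--Littlewood maximal function of $|\nabla u|$ exceeds a large constant $\lambda$. By the weak type inequality, $U$ has density at most
\[\frac C\lambda\fint|\nabla u|\,\mathbf 1_{\{|\nabla u|>\lambda/2\}}\le\frac C\lambda\fint\dist^p(\nabla y,\SO(n))\le\frac{\eps^p}2.\]
The restriction of $u$ to the periodic set $\R^n\setminus U$ is $C\lambda$-Lipschitz. Its componentwise McShane extension $\tilde u$ is periodic and $C\lambda$-Lipschitz. For $\tilde y(z)=\bar Fz+\tilde u(z)$ we have $|\nabla y-\nabla\tilde y|\le(\dist(\nabla y,\SO(n))+C)\mathbf 1_U$ almost everywhere, and the claim follows.
\end{proof}

\end{document}
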